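\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mfC}{\mathfrak C}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\Mfin}{\mathscr M_+}
\newcommand{\Mloc}{\mathscr M_+^{\mathrm{loc}}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}
\newcommand{\car}{\mathbf 1}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
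\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}.\quad}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A local superposition principle with reaction]{A local superposition principle for continuity and Fokker--Planck equations with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a superposition principle for non-negative solutions of $\partial_t\mu+\div(v\mu)=\nabla^2:(a\mu)+w\mu$ on an arbitrary open subset of $\R^d$. The coefficients are Borel and need only be integrable against $\mu$ locally in space. The mass may be infinite, the diffusion $a$ may degenerate or vanish, and the reaction $w$ may be unbounded and change sign. If the initial mass is finite, $w^+$ is integrable and a Lyapunov condition holds, then the representing curves are continuous in the geometric cone. For $a=0$ this replaces the quadratic energy in the recent theorem of Almi and Sodini by the integrability of $|v|/(1+|x|)$ and $w$, and the exponent $1$ is optimal for both fields. For $a\neq0$ the martingale problem is solved by a homogeneous infinite measure, and we show that a finite solution need not exist. The first-order result is also extended to separable Banach spaces and to complete separable metric spaces.
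\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s:intro}

This paper gives a Lagrangian representation of solutions to transport equations with reaction that requires no global hypothesis and no integrability beyond $L^1$, and that allows for diffusion. Fix $T\in(0,\infty)$ and an open set $\Omega\subset\R^d$. Let $c=(a,v,w)$ be a triple of Borel maps on $[0,T]\times\Omega$, where $a$ takes values in the symmetric positive semidefinite $d\times d$ matrices, $v$ in $\R^d$, and $w$ in $\R$. We consider curves $\mu\in\mcC([0,T];\Mloc(\Omega))$ such that
\begin{gather}
\partial_t\mu+\div(v\mu)=\nabla^2:(a\mu)+w\mu\qquad\text{in }\mathcal D'((0,T)\times\Omega),\label{eq:pde}\\
\int_0^T\!\!\int_K\big[|a_t|+|v_t|+|w_t|\big]\diff\mu_t\diff t<\infty\qquad\text{for every compact }K\subset\Omega.\label{eq:loc}
\end{gather}
Here $\Mloc(\Omega)$ is the space of non-negative Radon measures with the vague topology. For $a=0$, \eqref{eq:pde} is the \emph{continuity equation with reaction} of unbalanced optimal transport \cite{LMS}. The version with diffusion appears in the entropic regularization of that problem \cite{BL}. The characteristic system for a particle with position $x$ and mass $k$ is
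\begin{equation}\label{eq:sde}
\diff x=v_t(x)\diff t+\sqrt{2a_t(x)}\diff\sB_t,\qquad \diff k=w_t(x)\,k\diff t,
\end{equation}
where $\sB$ is a Brownian motion. The generators of $x$ and of $(x,k)$ are
\[
L_t\eqdef a_t:\nabla_x^2+v_t\cdot\nabla_x,\qquad \hat L_t\eqdef L_t+w_t\,k\,\partial_k .
\]

\head{Superposition principles}
When $a=0$ and $w=0$, Ambrosio's principle \cite{Amb}, \cite[Theorem~8.2.1]{AGS} writes a solution as a mixture of integral curves of $v$. Versions under local bounds are given in \cite[Section~5]{ACF} and, for currents, in \cite{ARV}. Metric versions are given in \cite{AT,ST}. For $a\ne0$ and $w=0$, integral curves are replaced by solutions of a martingale problem. This was done by Figalli \cite{Fig} for bounded coefficients, by Trevisan \cite{Tre} for integrable ones, and by Bogachev, R\"ockner and Shaposhnikov \cite{BRS} when $(|a|+|v\cdot x|)/(1+|x|^2)$ is integrable. Domains and Lyapunov conditions are studied in \cite{KS}.

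Less is known when $w\neq0$. For $a=0$, Maniglia \cite{Man} treated bounded $w$. Bredies, Carioni and Fanzon \cite{BCF} treated compact domains under the assumption
\begin{equation}\label{eq:quadratic}
\int_0^T\!\!\int\big[|v_t|^2+|w_t|^2\big]\diff\mu_t\diff t<\infty,
\end{equation}
and left open the cases of unbounded domains and of other exponents. Absolutely continuous curves for the Hellinger--Kantorovich distance are lifted to the geometric cone in \cite[Section~8]{LMS}. The closest result to ours is due to Almi and Sodini \cite[Theorem~1.1]{AS}. They show that, for $a=0$ and $\Omega=\R^d$, a narrowly continuous finite solution satisfying \eqref{eq:quadratic} is represented by a probability measure on characteristics in the cone. They also propose an extension to Banach spaces as a further direction. For $a\neq0$, the closest result we know is that of Bogachev, Krasovitskii, R\"ockner, Russo and Shaposhnikov \cite{BKRRS}, which concerns subprobability solutions with a bounded and non-positive $w$.

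\head{Our contribution}
As in \cite{BCF}, we regard a particle as a weighted Dirac mass. We use, however, the \emph{vague} topology, and set
\[
\mfD[\Omega]\eqdef\{k\delta_x:k\ge0,\ x\in\Omega\}\subset\Mloc(\Omega),\qquad \mcW\eqdef\mcC([0,T];\mfD[\Omega]).
\]
We write $\gamma_t=k_\gamma(t)\delta_{x_\gamma(t)}$ and $O_\gamma\eqdef\{t:k_\gamma(t)>0\}$. Continuity of $\gamma$ allows a particle to appear or disappear only if its mass tends to $0$ along the times at which its position stays in a compact subset of $\Omega$. A function $F$ on $\Omega\times(0,\infty)$ is regarded as a function on $\mfD[\Omega]$ through $F(k\delta_x)\eqdef F(x,k)$ and $F(0)\eqdef0$. We let $\mcF_s\eqdef\sigma(\gamma_r:r\le s)$. The \emph{homogeneous extension} of a finite measure $\eta$ on $\mcW$ is the measure $\hat\eta$ given by
\begin{equation}\label{eq:hat}
\int_{\mcW}\Phi\diff\hat\eta\eqdef\int_{\mcW}\int_0^\infty\Phi(\lambda\gamma)\,\frac{\diff\lambda}{\lambda^2}\diff\eta(\gamma),\qquad\Phi\ge0\text{ Borel}.
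\end{equation}

\begin{definition}\label{def:lift}
Let $(\mu_t)_{t\in[0,T]}$ be a Borel family in $\Mloc(\Omega)$ satisfying \eqref{eq:loc}. A probability measure $\eta\in\mcP(\mcW)$ is a \emph{characteristic lift} of $\mu$ for $c$ if
\begin{equation}\label{eq:bar}
\int_{\mcW}k_\gamma(t)\,\phi(x_\gamma(t))\diff\eta(\gamma)=\int_\Omega\phi\diff\mu_t
\end{equation}
for all $t\in[0,T]$ and all Borel $\phi\ge0$, and if $\hat\eta$ solves the martingale problem for \eqref{eq:sde}, that is,
\begin{equation}\label{eq:mart}
\int_{\mcW}G(\gamma)\Big[F(\gamma_t)-F(\gamma_s)-\int_s^t\hat L_rF(\gamma_r)\diff r\Big]\diff\hat\eta(\gamma)=0
\end{equation}
for all $0\le s\le t\le T$, all $F\in\mcC_c^\infty(\Omega\times(0,\infty))$ and all bounded $\mcF_s$-measurable $G$.
\end{definition}

The integral in \eqref{eq:mart} converges absolutely by Lemma~\ref{le:marg}. For $a=0$, condition \eqref{eq:mart} says exactly that $\eta$ is concentrated on solutions of the characteristic ODEs, see Proposition~\ref{prop:path}. We can now state the main theorem.

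\begin{theorem}[Local superposition principle]\label{thm:main}
Every $\mu\in\mcC([0,T];\Mloc(\Omega))$ satisfying \eqref{eq:pde} and \eqref{eq:loc} has a characteristic lift $\eta\in\mcP(\mcW)$. For $\eta$-a.e.\ $\gamma$ the following hold:
\begin{enumerate}
\item $k_\gamma$ is locally absolutely continuous in $O_\gamma$, and $k_\gamma'(t)=w_t(x_\gamma(t))\,k_\gamma(t)$ a.e.\ in $O_\gamma$;
\item if $a=0$, then $x_\gamma$ is locally absolutely continuous in $O_\gamma$, and $x_\gamma'(t)=v_t(x_\gamma(t))$ a.e.\ in $O_\gamma$.
\end{enumerate}
\end{theorem}

The converse holds under the same assumption \eqref{eq:loc}, see Proposition~\ref{prop:converse}. The second theorem gives conditions under which no mass is exchanged with $\partial\Omega$ or with infinity. We denote the geometric cone by $\mfC[\Omega]$, and identify its point $[x,r]$ with $r^2\delta_x$.

\begin{theorem}[Superposition principle in the cone]\label{thm:cone}
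In the setting of Theorem~\ref{thm:main}, suppose that $\mu_0(\Omega)<\infty$ and that some $V\in\mcC^\infty(\Omega;[0,\infty))$ with compact sublevel sets satisfies
\begin{equation}\label{eq:lyap}
\int_0^T\!\!\int_\Omega\big[|L_tV|+a_t\nabla V\cdot\nabla V+w_t^+\big]\diff\mu_t\diff t<\infty .
\end{equation}
Then every characteristic lift of $\mu$ is concentrated on curves $\gamma\in\mcC([0,T];\mfC[\Omega])$ whose mass $k_\gamma$ is absolutely continuous on $[0,T]$. For $\Omega=\R^d$, condition \eqref{eq:lyap} holds with $V=\log(1+|x|^2)$ whenever
\begin{equation}\label{eq:growth}
\int_0^T\!\!\int_{\R^d}\Big[\frac{|a_t|+|v_t\cdot x|}{1+|x|^2}+w_t^+\Big]\diff\mu_t\diff t<\infty .
\end{equation}
\end{theorem}

These theorems contain \cite[Theorem~1.1]{AS}, including its energy identity, as well as the conservative principle of \cite{BRS}, see Remark~\ref{re:recover}. Already for $a=0$, they replace \eqref{eq:quadratic} by an $L^1$ condition whose global part involves only $w^+$ and the radial component of $v$. In Theorem~\ref{thm:metric} we also obtain the first-order principle with $L^1$ fields in separable Banach spaces and in complete separable metric spaces.

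Two features of the statements cannot be improved. First, $\hat\eta$ cannot be replaced by a finite measure in \eqref{eq:mart}, even for the heat equation with a reaction satisfying \eqref{eq:quadratic}. This is shown in Example~\ref{ex:heat}. Second, the exponent $1$ in Theorem~\ref{thm:cone} is optimal for both $v$ and $w$, and the vague topology is needed in Theorem~\ref{thm:main}, as we now show.

\begin{example}\label{ex:sharp}
Let $\Omega=\R$, $T=\pi$, $a=0$, and let $j\colon\R\to(0,1]$ be smooth with $\limsup_{x\to+\infty}j(x)=1$. Set
\[
v(x)\eqdef\cosh x,\qquad w\eqdef v\,j'/j,\qquad \mu_t\eqdef(j/v)\diff x .
\]
Since $\div(v\mu)=j'=w\mu$, this is a stationary solution of finite mass, and \eqref{eq:loc} holds. Along a characteristic, $(\arctan\sinh x)'=1$ and $k/j(x)$ is constant. A characteristic with $k(0)>0$ therefore reaches $+\infty$ at a time $t_*<T$, with $\limsup_{t\uparrow t_*}k(t)>0$. It has no limit in $\mfC[\R]$ as $t\uparrow t_*$. As $\mu_0\neq0$, no measure on characteristics in $\mcC([0,T];\mfC[\R])$ represents $\mu$.

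For $j=1$ we have $w=0$, and the functions $|v|^q$ and $|v|(1+|x|)^{-1-\varepsilon}$ are $\mu_0$-integrable for all $q\in(0,1)$ and $\varepsilon>0$. For $j(x)=\exp(-x^4\sin^2x)$ we have $\int|v|\diff\mu_0=\int j\diff x<\infty$, because the interval $|x-n\pi|\le\pi/2$ contributes $O(n^{-2})$. In this case $\int|w|^q\diff\mu_0\le\int|j'/j|^q v^{q-1}\diff x<\infty$ for all $q\in(0,1)$, because $j'/j$ grows polynomially.
\end{example}

\head{Outline of the proof}
The measure \eqref{eq:hat} is suggested by the following computation: $\mu$ solves \eqref{eq:pde} if and only if $\mu_t\otimes k^{-2}\diff k$ solves the \emph{conservative} equation with generator $\hat L$. The same device underlies the Maharam extension in ergodic theory \cite{Mah}, and infinite measures on paths with birth and death times go back to Kuznetsov \cite{Kuz}.

We use the scheme of regularization, compactness and passage to the limit from \cite{AGS,Fig,Tre,BCF,AS}. Before mollifying, we multiply $\mu$ by a cutoff function and absorb the resulting error in the drift and in the reaction. After the addition of a small positive density, as in \cite{AS}, the coefficients become globally bounded. The classical Feynman--Kac formula then applies, and the two-time representation of \cite{AS} is not needed.

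We do not prove tightness of the resulting path measures. We prove instead two local estimates, for the size and for the modulus of continuity of $t\mapsto k(t)\phi(x(t))$. Both are homogeneous of degree one in the mass (Lemma~\ref{le:key}), so they survive any rescaling of the paths, even one that depends on their future. Such rescalings are used in \cite{LMS,AS}. Here we normalize by a series of local suprema, which gives compactness without global bounds (Lemma~\ref{le:compact}). The normalization destroys the martingale property of the path measure. It leaves the homogeneous extension unchanged, and so \eqref{eq:mart} passes to the limit.

For Theorem~\ref{thm:cone}, the function $V$ prevents particles from disappearing with positive mass. The balance of total mass then prevents them from appearing with positive mass.

\head{Perspectives}
We do not treat jump operators, sources that are singular with respect to $\mu$, or diffusions in infinite dimension. The first two would call for a version of Lemma~\ref{le:compact} for discontinuous paths.

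\head{Plan of the paper}
Section~\ref{s:prelim} contains the notation and the compactness lemma. Section~\ref{s:lifts} describes the paths of a characteristic lift. The regularized problems are constructed and estimated in Section~\ref{s:reg}. Section~\ref{s:proofs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:cone} and of the converse. Section~\ref{s:metric} deals with metric and Banach spaces.

\section{Preliminaries and notation}\label{s:prelim}

We write $\pair\nu\phi\eqdef\int\phi\diff\nu$ and $|c|\eqdef|a|+|v|+|w|$. The space of finite non-negative measures with the narrow topology is denoted by $\Mfin$. For a vaguely continuous curve satisfying \eqref{eq:loc}, equation \eqref{eq:pde} is equivalent to
\begin{equation}\label{eq:weak}
\pair{\mu_t}\phi-\pair{\mu_s}\phi=\int_s^t\pair{\mu_r}{(L_r+w_r)\phi}\diff r,\qquad 0\le s\le t\le T,\quad\phi\in\mcC_c^\infty(\Omega).
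\end{equation}

The quadratic variation of a continuous local martingale $M$ is denoted by $[M]$. We use two inequalities from \cite[Chapter~IV, \S4]{RY}. The Burkholder--Davis--Gundy (BDG) inequality states that $\E\max_{t\le T}|M_t|^p\le C_p\,\E\big([M]_T^{p/2}\big)$ if $M_0=0$ and $p>0$. Lenglart's inequality states that, if $D$ and $A$ are continuous, adapted, non-decreasing processes starting from $0$ and $\E D_\tau\le\E A_\tau$ for all stopping times $\tau\le T$, then
\begin{equation}\label{eq:lenglart}
\E\big(D_T^p\big)\le\tfrac{2-p}{1-p}\,\E\big(A_T^p\big),\qquad p\in(0,1).
\end{equation}

The next elementary fact is used to join the pieces of a trajectory.

\begin{lemma}[Gluing]\label{le:glue}
Let $O\subset[0,T]$ be relatively open. Let $f\colon[0,T]\to\R$ vanish outside $O$ and be locally absolutely continuous in $O$, with $f'\in L^1(O)$. Let $\mathsf L$ and $\mathsf R$ be the sets of those left and right endpoints of components of $O$ that do not belong to $O$. Then the limits $f(\alpha+)$, $\alpha\in\mathsf L$, and $f(\beta-)$, $\beta\in\mathsf R$, exist in $\R$. If $f(\beta-)=0$ for every $\beta\in\mathsf R$, then
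\begin{equation}\label{eq:glue}
f(t)=f(0)+\int_{O\cap[0,t]}f'\diff r+\sum_{\alpha\in\mathsf L,\ \alpha<t}f(\alpha+),\qquad t\in[0,T].
\end{equation}
In particular, if $f$ is continuous, then it is absolutely continuous on $[0,T]$ with derivative $\car_Of'$.
\end{lemma}

\begin{proof}
The limits exist because $f'$ is integrable. The integral of $f'$ over a component of $O\cap[0,t]$ is the difference of the limits of $f$ at its endpoints. Sum over the components. The right endpoints contribute $f(t)$ in total, and the left endpoints contribute $f(0)$ and the series in \eqref{eq:glue}.
\end{proof}

\subsection{Curves and measures in the cone}\label{ss:cone}

For a metric space $(X,\mathsf d)$, the cone $\mfC[X]$ is obtained from $X\times[0,\infty)$ by collapsing $X\times\{0\}$ to a point. The squared distance between $[x,r]$ and $[y,s]$ is $r^2+s^2-2rs\cos(\mathsf d(x,y)\wedge\pi)$. We always put $k=r^2$. A curve in $\mfC[X]$ is continuous if and only if $k$ is continuous and $x$ is continuous on $\{k>0\}$.

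Let $Y$ be a locally compact separable metric space. We define $\mfD[Y]$ and $\mcW(Y)$ as we did for $\Omega$. The set $\mfD[Y]$ is closed in $\Mloc(Y)$, since it is described by the conditions $\pair\nu\phi\pair\nu\psi=0$ for $\phi,\psi\in\mcC_c(Y)$ with disjoint supports. The map $(x,k)\mapsto k\delta_x$ is a homeomorphism from $Y\times(0,\infty)$ onto $\mfD[Y]\setminus\{0\}$, and we identify the two spaces. Hence every $F\in\mcC_c(Y\times(0,\infty))$ is continuous on $\mfD[Y]$. For $\gamma\in\mcW(Y)$, the set $O_\gamma$ is relatively open and $(x_\gamma,k_\gamma)$ is continuous on it.

The inclusion of $\mcC([0,T];\mfC[Y])$ in $\mcW(Y)$ is a continuous injection between Polish spaces. By the Lusin--Souslin theorem, it is a Borel isomorphism onto a Borel set. This set consists of the curves with continuous mass.

We call a sequence $(\phi_j)_{j\ge1}\subset\mcC_c(Y)$ \emph{rich} if each compact $K$ satisfies $\car_K\le\phi_j$ for some $j$, and each $\phi\in\mcC_c(Y)$ is a uniform limit of elements of the sequence with supports in a common compact set. There is a rich sequence in $\mcC_c^\infty(\Omega)$. Given a rich sequence, the map $\gamma\mapsto(\pair{\gamma_\cdot}{\phi_j})_j$ is a homeomorphism from $\mcW(Y)$ onto a closed subset of $\mcC([0,T])^{\N}$. For $\phi\in\mcC_c(Y)$ we put
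\[
\|\gamma\|_\phi\eqdef\max_{t}|\pair{\gamma_t}\phi|,\qquad
\omega_\phi(\gamma,\delta)\eqdef\max_{|t-s|\le\delta}|\pair{\gamma_t-\gamma_s}\phi| .
\]
A function $H$ on $\mcW(Y)$ is \emph{homogeneous} if $H(\lambda\gamma)=\lambda H(\gamma)$ for all $\lambda>0$. It is \emph{admissible} if, in addition, it is continuous and $|H|\le\|\cdot\|_\psi$ for some $\psi\in\mcC_c(Y)$.

\begin{lemma}[Compactness up to dilations]\label{le:compact}
Let $(P^n)_n\subset\mcP(\mcW(Y))$. Suppose that, for each $\phi$ in a rich sequence,
\begin{equation}\label{eq:hyp}
\sup_n\int\|\gamma\|_{\phi}\diff P^n<\infty,\qquad
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int\omega_{\phi}(\gamma,\delta)\diff P^n=0 .
\end{equation}
Then there are $\eta\in\mcP(\mcW(Y))$ and a subsequence such that every admissible $H$ is $\eta$-integrable and $\int H\diff P^n\to\int H\diff\eta$ along the subsequence.
\end{lemma}

\begin{proof}
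Let $C_j$ be the supremum in \eqref{eq:hyp} for $\phi=\phi_j$, and define
\[
\Sigma(\gamma)\eqdef\sum_{j\ge1}\frac{\|\gamma\|_{\phi_j}}{2^j(1+C_j)}\in[0,\infty].
\]
This function is homogeneous and lower semicontinuous, and it vanishes only at the zero curve. Moreover $m_n\eqdef\int\Sigma\diff P^n\le1$. Let $\eta^n$ be the push-forward of $\Sigma P^n$ under $\gamma\mapsto\gamma/\Sigma(\gamma)$, plus an atom of mass $1-m_n$ at the zero curve. Then $\eta^n$ is a probability measure on the closed set $\{\Sigma\le1\}$, and $\int H\diff\eta^n=\int H\diff P^n$ for every admissible $H$.

Each $\|\cdot\|_{\phi_j}$ is bounded on $\{\Sigma\le1\}$, and each $\omega_{\phi_j}(\cdot,\delta)$ is admissible. By \eqref{eq:hyp}, Markov's inequality and the usual tightness criterion in $\mcC([0,T])$ \cite[Theorem~7.3]{Bil}, the laws of $\pair{\gamma_\cdot}{\phi_j}$ under $\eta^n$ are tight for every $j$. Hence $(\eta^n)_n$ is tight. A subsequence converges narrowly to a probability measure $\eta$ on $\{\Sigma\le1\}$. Every admissible $H$ is bounded on this set, because $\|\cdot\|_\psi\le\|\psi\|_\infty\|\cdot\|_{\phi_j}$ when $\car_{\supp\psi}\le\phi_j$. The conclusion follows.
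\end{proof}

\section{Characteristic lifts and their paths}\label{s:lifts}

For $F\in\mcC_c^\infty(\Omega\times(0,\infty))$ we fix $\kappa_F>0$ and a non-negative $\psi_F\in\mcC_c(\Omega)$ such that $k\ge\kappa_F$ and $\psi_F(x)\ge1$ for all $(x,k)\in\supp F$. We write $\hat L^{c'}$ for the operator $\hat L$ with coefficients $c'$. It depends linearly on $c'$, and we use this notation also when the matrix part of $c'$ is not positive semidefinite.

\begin{lemma}[Marginals of the homogeneous extension]\label{le:marg}
Let $\eta\in\mcP(\mcW)$ satisfy \eqref{eq:bar} with $\mu_t\in\Mloc(\Omega)$. For every $t$ and every Borel $F\ge0$ on $\Omega\times(0,\infty)$,
\begin{equation}\label{eq:marg}
\int_{\mcW}F(\gamma_t)\diff\hat\eta=\int_\Omega\int_0^\infty F(x,k)\,\frac{\diff k}{k^2}\diff\mu_t(x).
\end{equation}
If $F\in\mcC_c^\infty(\Omega\times(0,\infty))$, then $F(\gamma_t)$ is $\hat\eta$-integrable, and for every Borel triple $c'$
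\begin{equation}\label{eq:Lbound}
\int_{\mcW}\int_0^T|\hat L^{c'}_tF(\gamma_t)|\diff t\diff\hat\eta\le C_F\int_0^T\!\!\int_\Omega\psi_F\,|c'_t|\diff\mu_t\diff t,
\end{equation}
where $C_F$ depends only on $F$.
\end{lemma}

\begin{proof}
For $k_0>0$ we have $\int_0^\infty F(x,\lambda k_0)\lambda^{-2}\diff\lambda=k_0\int_0^\infty F(x,k)k^{-2}\diff k$. Thus \eqref{eq:marg} follows from \eqref{eq:bar}. For the other assertions, apply \eqref{eq:marg} to the bounds $|F|\le C\psi_F\car_{\{k\ge\kappa_F\}}$ and $|\hat L^{c'}_tF|\le C|c_t'|\psi_F\car_{\{k\ge\kappa_F\}}$.
\end{proof}

By \eqref{eq:hat}, a Borel set that is invariant under the dilations $\gamma\mapsto\lambda\gamma$ is $\eta$-negligible if and only if it is $\hat\eta$-negligible.

Fix $s\in[0,T)$ and a compact set $B\subset\Omega\times(0,\infty)$. By \eqref{eq:marg}, the event $\{\gamma_s\in B\}$ has finite $\hat\eta$-measure. When this measure is positive, we let $Q_{s,B}$ be the normalized restriction of $\hat\eta$ to the event. For $\gamma_s\ne0$ we put
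\[
\zeta_s\eqdef\inf\{t\in[s,T]:\gamma_t=0\},\qquad I_s\eqdef\{t\in[s,T]:t<\zeta_s\},
\]
with $\inf\emptyset=\infty$. Choose relatively compact open sets $U_m\uparrow\Omega\times(0,\infty)$ containing $B$, and consider the stopping times $\tau_m\eqdef T\wedge\inf\{t\ge s:\gamma_t\notin U_m\}$. Then $I_s=\bigcup_m[s,\tau_m]$. The next proposition shows that, under $Q_{s,B}$, the pair $(x_\gamma,k_\gamma)$ solves \eqref{eq:sde} on $I_s$ in the usual martingale sense.

\begin{proposition}[Paths of a characteristic lift]\label{prop:path}
Assume \eqref{eq:loc}, and let $\eta\in\mcP(\mcW)$ satisfy \eqref{eq:bar}.
\begin{enumerate}
\item If \eqref{eq:mart} holds and $F\in\mcC^\infty(\Omega\times(0,\infty))$, set
\[
M^F_t\eqdef F(\gamma_t)-F(\gamma_s)-\int_s^t\hat L_rF(\gamma_r)\diff r,\qquad t\in I_s .
\]
Then $(M^F_{t\wedge\tau_m})_{t\in[s,T]}$ is a continuous $Q_{s,B}$-martingale, and its quadratic variation is $2\int_s^{t\wedge\tau_m}(a_r\nabla_xF\cdot\nabla_xF)(\gamma_r)\diff r$.
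\item If \eqref{eq:mart} holds, then $\eta$-a.e.\ $\gamma$ satisfies items (1) and (2) of Theorem~\ref{thm:main}.
\item If $a=0$ and $\eta$-a.e.\ $\gamma$ satisfies these two items, then \eqref{eq:mart} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
For item (1), we may modify $F$ outside a neighbourhood of $\overline{U_m}$ so that it has compact support. Since $\{\gamma_s\in B\}\in\mcF_s$, the martingale property follows from \eqref{eq:mart} and optional stopping. The same applies to $F^2$. Compare the resulting decomposition of $F(\gamma)^2$ with the one given by It\^o's formula. Their finite variation parts agree, so the quadratic variation has density $\hat L(F^2)-2F\hat LF=2a\nabla_xF\cdot\nabla_xF$.

For item (2), take $F(x,k)=k$ and, if $a=0$, also $F(x,k)=x_i$. The quadratic variation vanishes, so $M^F=0$ on $I_s$, $Q_{s,B}$-a.s. Letting $B$ exhaust $\Omega\times(0,\infty)$, we obtain this for $\hat\eta$-a.e.\ $\gamma$ with $\gamma_s\neq0$. By dilation invariance, it holds for $\eta$-a.e.\ such $\gamma$. It remains to note that each compact interval in $O_\gamma$ is contained in $I_s$ for some rational $s\in O_\gamma\cap[0,T)$.

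For item (3), observe that $\hat\eta$-a.e.\ curve solves the two ODEs. Let $F\in\mcC_c^\infty(\Omega\times(0,\infty))$. By \eqref{eq:Lbound} and the chain rule, Lemma~\ref{le:glue} applies to the continuous function $t\mapsto F(\gamma_t)$ for $\hat\eta$-a.e.\ $\gamma$. It shows that the bracket in \eqref{eq:mart} vanishes.
\end{proof}

\section{The superposition principle for regularized coefficients}\label{s:reg}

Throughout this section, $\mu$ and $c$ satisfy the assumptions of Theorem~\ref{thm:main}. By a \emph{test triple} we mean a continuous triple $\bar c$ with compact support in $(0,T)\times\Omega$. Test triples are dense in $L^1(\psi\diff\mu_t\diff t)$ for each non-negative $\psi\in\mcC_c(\Omega)$.

\subsection{Regularization}

\begin{lemma}[Approximation by bounded coefficients]\label{le:approx}
There are smooth densities $\mu^n>0$ and smooth triples $c^n=(a^n,v^n,w^n)$ on $[0,T]\times\R^d$ with the following properties.
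\begin{enumerate}
\item The density $\mu^n$ solves \eqref{eq:pde} in $(0,T)\times\R^d$ with coefficients $c^n$, and it decays exponentially in $x$ together with its derivatives. For each $n$, the triple $c^n$ and its derivatives are bounded, and $a^n$ is uniformly positive definite.
\item $\mu^n_t\to\mu_t$ vaguely in $\Omega$ for every $t\in[0,T]$.
\item For every non-negative $\psi\in\mcC_c(\Omega)$ and every test triple $\bar c$,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\int_0^T\!\!\int\psi\,|c^n_t-\bar c_t|\diff\mu^n_t\diff t\le\int_0^T\!\!\int\psi\,|c_t-\bar c_t|\diff\mu_t\diff t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\mu_t\eqdef\mu_0$ for $t<0$, $\mu_t\eqdef\mu_T$ for $t>T$, and $c_t\eqdef0$ for $t\notin[0,T]$. Then \eqref{eq:weak} holds for all real $s\le t$. We write $\mu$ also for the space-time measure $\diff\mu_t\diff t$. Choose $\chi_n\in\mcC_c^\infty(\Omega;[0,1])$ such that, on any given compact subset of $\Omega$, $\chi_n=1$ for large $n$. Put
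\[
\tilde c^n=(\tilde a^n,\tilde v^n,\tilde w^n)\eqdef(\chi_na,\ \chi_nv+2a\nabla\chi_n,\ \chi_nw+L\chi_n).
\]
Testing \eqref{eq:weak} with $\chi_n\phi$, where $\phi\in\mcC_c^\infty(\R^d)$, gives
\[
\partial_t(\chi_n\mu)+\div(\tilde v^n\mu)=\nabla^2:(\tilde a^n\mu)+\tilde w^n\mu\qquad\text{in }\mathcal D'(\R\times\R^d).
\]
Let $\varrho_n\ge0$ be an even mollifier on $\R^{1+d}$ supported in the ball of radius $1/n$. Let $g(x)\eqdef\exp(-\sqrt{1+|x|^2})$, and define
\[
\mu^n\eqdef(\chi_n\mu)*\varrho_n+\tfrac1n\,g,\qquad
c^n\eqdef\frac{(\tilde c^n\mu)*\varrho_n+\frac1n(g\,\mathrm{Id},\nabla g,0)}{\mu^n}.
\]
Since $\div(\nabla g)=\nabla^2:(g\,\mathrm{Id})$, the density $\mu^n$ solves the equation with coefficients $c^n$. Outside a compact subset of $[0,T]\times\R^d$ we have $\mu^n=g/n$ and $c^n=(\mathrm{Id},\nabla\log g,0)$. Moreover $a^n$ is positive definite everywhere. This proves item (1).

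If $K\subset\Omega$ is compact and $n$ is large, then on $[0,T]\times K$ the two convolutions equal $\mu*\varrho_n$ and $(c\mu)*\varrho_n$. Item (2) follows from the vague continuity of $\mu$, which also makes $\sup_t\mu_t(K')$ finite for every compact $K'\subset\Omega$. For item (3), take $K=\supp\psi$. On $[0,T]\times K$ and for large $n$,
\[
|c^n-\bar c|\,\mu^n\le(|c-\bar c|\mu)*\varrho_n+o_n\,(\mu*\varrho_n)+C/n,
\]
where $o_n\to0$ is the modulus of continuity of $\bar c$ at $1/n$. Multiply by $\psi$ and integrate. The last two terms vanish in the limit. The first is at most $\int(\psi*\varrho_n)|c-\bar c|\diff\mu$, which tends to the right-hand side of \eqref{eq:approx} by \eqref{eq:loc}.
\end{proof}

If $R\ge2\|\bar c\|_\infty$, then $|c^n|\car_{\{|c^n|>R\}}\le2|c^n-\bar c|$. Hence \eqref{eq:approx} and the density of test triples give, for every compact $K\subset\Omega$,
\begin{equation}\label{eq:ui}
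\sup_n\int_0^T\!\!\int_K|c^n_t|\diff\mu^n_t\diff t<\infty,\qquad
\lim_{R\to\infty}\limsup_{n\to\infty}\int_0^T\!\!\int_{K\cap\{|c^n_t|>R\}}|c^n_t|\diff\mu^n_t\diff t=0 .
\end{equation}

We write $L^n$ for the operator $L$ with coefficients $c^n$. The maps $v^n$ and $\sqrt{2a^n}$ are bounded and Lipschitz. Thus \eqref{eq:sde} with coefficients $c^n$ has a solution $(\sX^n,\sK^n)$ on $[0,T]$ such that $\sX^n_0$ has law $\mu^n_0/\mu^n_0(\R^d)$ and $\sK^n_0=\mu^n_0(\R^d)$. For fixed $n$, the process $\sK^n$ is bounded. We let $P^n\in\mcP(\mcW)$ be the law of the vaguely continuous curve $t\mapsto(\sK^n_t\delta_{\sX^n_t})|_\Omega$.

\begin{lemma}[Feynman--Kac representation]\label{le:fk}
The measure $P^n$ is a characteristic lift of $\mu^n|_\Omega$ for $c^n$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T]$ and $\phi\in\mcC_c^\infty(\R^d)$. Consider the uniformly parabolic problem $\partial_ru+(L^n_r+w^n_r)u=0$ in $[0,t]\times\R^d$, $u_t=\phi$. Its coefficients are smooth and bounded with bounded derivatives. By Schauder theory \cite[Chapter~IV, Theorem~5.1]{LSU}, it has a solution for which $u$, $\partial_ru$, $\nabla u$ and $\nabla^2u$ are bounded and continuous.

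The function $r\mapsto\pair{\mu^n_r}{u_r}$ is constant by integration by parts, and $r\mapsto\E[\sK^n_ru_r(\sX^n_r)]$ is constant by It\^o's formula. They agree at $r=0$. Hence $\E[\sK^n_t\phi(\sX^n_t)]=\pair{\mu^n_t}\phi$, which proves \eqref{eq:bar}.

Now extend $F\in\mcC_c^\infty(\Omega\times(0,\infty))$ by zero to $\R^d\times(0,\infty)$. For each $\lambda>0$, the pair $(\sX^n,\lambda\sK^n)$ also solves \eqref{eq:sde} with coefficients $c^n$. So $F(\sX^n_t,\lambda\sK^n_t)-\int_0^t\hat L^{c^n}_rF(\sX^n_r,\lambda\sK^n_r)\diff r$ is a martingale. Integrating the martingale identity against $\lambda^{-2}\diff\lambda$, as Lemma~\ref{le:marg} permits, we obtain \eqref{eq:mart}.
\end{proof}

\subsection{Key tool: Homogeneous estimates}

\begin{lemma}[Homogeneous estimates]\label{le:key}
The sequence $(P^n)_n$ satisfies \eqref{eq:hyp} for every $\phi\in\mcC_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
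Fix $\psi\in\mcC_c^\infty(\Omega;[0,1])$ with $\psi=1$ on $\supp\phi$. We drop the index $n$ from the processes and set $S_t\eqdef\max_{r\le t}\sK_r\psi^2(\sX_r)$. Constants denoted by $C$ do not depend on $n$, nor on the parameters $R$ and $\delta$ below. For $f\in\mcC_c^\infty(\Omega)$, It\^o's formula reads
\begin{equation}\label{eq:ito}
\diff\big(\sK_tf(\sX_t)\big)=\sK_t\,(L^n_t+w^n_t)f(\sX_t)\diff t+\diff M^f_t,\qquad
\diff[M^f]_t=2\sK_t^2\,(a^n_t\nabla f\cdot\nabla f)(\sX_t)\diff t,
\end{equation}
where $M^f$ is a continuous martingale with $M_0^f=0$.

\step{Claim 1} We have $\sup_n\E S_T<\infty$.

\step{Proof of Claim 1} For $f=\psi^2$, \eqref{eq:ito} gives
\[
[M^f]_T\le8S_T\int_0^T\sK_t\,(a^n_t\nabla\psi\cdot\nabla\psi)(\sX_t)\diff t .
\]
Put $b_n\eqdef\int_0^T\int_{\supp\psi}|c^n_t|\diff\mu^n_t\diff t$. By the BDG and Cauchy--Schwarz inequalities and Lemma~\ref{le:fk},
\[
\E S_T\le\pair{\mu^n_0}{\psi^2}+Cb_n+C\,(\E S_T)^{1/2}\,b_n^{1/2}.
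\]
Since $\E S_T$ is finite, it follows that $\E S_T\le2\pair{\mu^n_0}{\psi^2}+Cb_n$. The right-hand side is bounded by Lemma~\ref{le:approx}(2) and \eqref{eq:ui}.

\step{Claim 2} Let $e_n(R)$ be the second double integral in \eqref{eq:ui}, with $K=\supp\phi$. For $R>0$ and $\delta=T/m$, $m\in\N$, we have
\begin{equation}\label{eq:modulus}
\int\omega_\phi(\gamma,\delta)\diff P^n\le C\big[R\delta+R^{1/2}\delta^{1/4}+e_n(R)+e_n(R)^{1/2}\big].
\end{equation}

\step{Proof of Claim 2} We use \eqref{eq:ito} with $f=\phi$. Note that $\sK_t\le S_t$ whenever $\sX_t\in\supp\phi$. Let $\xi_t$ be the indicator of the event $\{|c^n_t(\sX_t)|\le R\}$, and put
\[
\Xi\eqdef\int_0^T(1-\xi_t)\,\sK_t\,\big(|c^n_t|\car_{\supp\phi}\big)(\sX_t)\diff t,\qquad\text{so that}\quad\E\,\Xi=e_n(R).
\]
Over a time interval of length at most $\delta$, the drift term in \eqref{eq:ito} varies by at most $C(R\delta S_T+\Xi)$. By Claim~1, the expectation of this bound is at most $C(R\delta+e_n(R))$.

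Split $M^\phi=M'+M''$, with $\diff M'=\xi\diff M^\phi$ and $M_0'=0$. Since $[M'']_T\le CS_T\Xi$, the BDG and Cauchy--Schwarz inequalities and Claim~1 give $\E\max_t|M''_t|\le Ce_n(R)^{1/2}$.

For $M'$ we have $\diff[M']_t\le CRS_t^2\diff t$. Put $t_i\eqdef i\delta$ and
\[
D_t\eqdef\sum_{i=0}^{m-1}\ \max_{t_i\le r\le t_{i+1}}|M'_{r\wedge t}-M'_{t_i\wedge t}|^4 .
\]
This process is continuous, adapted and non-decreasing, and $D_0=0$. For every stopping time $\tau\le T$, the BDG inequality yields
\[
\E D_\tau\le C\sum_{i=0}^{m-1}\E\bigg[\Big(\int_{t_i\wedge\tau}^{t_{i+1}\wedge\tau}RS_r^2\diff r\Big)^2\bigg]\le CR^2\delta\ \E\int_0^\tau S_r^4\diff r .
\]
By \eqref{eq:lenglart} with $p=1/4$, we get $\E(D_T^{1/4})\le CR^{1/2}\delta^{1/4}\,\E S_T$. Only the first moment of $S_T$ appears, and Claim~1 controls it. Since $|M'_t-M'_s|\le3D_T^{1/4}$ whenever $|t-s|\le\delta$, this proves \eqref{eq:modulus}.

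\step{Conclusion} The first condition in \eqref{eq:hyp} follows from Claim~1, because $|\phi|\le\|\phi\|_\infty\psi^2$. For the second, let $n\to\infty$, then $m\to\infty$, and then $R\to\infty$ in \eqref{eq:modulus}, using \eqref{eq:ui}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cone}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:key}, we may apply Lemma~\ref{le:compact} to $(P^n)_n$. We obtain $\eta\in\mcP(\mcW)$ and a subsequence, which we do not relabel. By Proposition~\ref{prop:path}(2), it suffices to show that $\eta$ is a characteristic lift.

\step{Claim 1} The measure $\eta$ satisfies \eqref{eq:bar}.

\step{Proof of Claim 1} For $\phi\in\mcC_c(\Omega)$, the function $\gamma\mapsto\pair{\gamma_t}\phi$ is admissible. By Lemmas~\ref{le:fk} and~\ref{le:approx}(2),
\[
\int\pair{\gamma_t}\phi\diff\eta=\lim_n\pair{\mu^n_t}\phi=\pair{\mu_t}\phi .
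\]
Thus the Radon measures $\int\gamma_t\diff\eta$ and $\mu_t$ coincide.

\step{Claim 2} The measure $\eta$ satisfies \eqref{eq:mart}.

\step{Proof of Claim 2} Fix $s\le t$ and $F$. The bracket in \eqref{eq:mart} is $\hat\eta$-integrable by Claim~1 and Lemma~\ref{le:marg}. By the monotone class theorem, we may therefore assume that $|G|\le1$ and that $G$ is a continuous function of finitely many values $\gamma_r$ with $r\le s$.

For a triple $c'$, let $\Phi^{c'}$ be the integrand in \eqref{eq:mart} with $\hat L^{c'}$ in place of $\hat L$. Let $\bar c$ be a test triple. Then $\Phi^{\bar c}$ is bounded and continuous on $\mcW$. It vanishes when $\|\gamma\|_{\psi_F}<\kappa_F$, since such a curve never meets $\supp F$. Consequently
\[
H(\gamma)\eqdef\int_0^\infty\Phi^{\bar c}(\lambda\gamma)\,\frac{\diff\lambda}{\lambda^2}
\qquad\text{satisfies}\qquad|H(\gamma)|\le\kappa_F^{-1}\|\Phi^{\bar c}\|_\infty\|\gamma\|_{\psi_F}.
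\]
The function $H$ is homogeneous by a change of variables. It is continuous by dominated convergence, because $\|\cdot\|_{\psi_F}$ is bounded along convergent sequences. So $H$ is admissible, and
\[
\int\Phi^{\bar c}\diff\hat\eta=\int H\diff\eta=\lim_n\int H\diff P^n=\lim_n\int\Phi^{\bar c}\diff\hat P^n .
\]
By Lemma~\ref{le:fk}, $\int\Phi^{c^n}\diff\hat P^n=0$. Apply \eqref{eq:Lbound} to $P^n$ and $c^n-\bar c$, and then use \eqref{eq:approx}. This gives
\[
\Big|\int\Phi^{\bar c}\diff\hat\eta\Big|\le C_F\limsup_n\int_0^T\!\!\int\psi_F|c^n_t-\bar c_t|\diff\mu^n_t\diff t\le C_F\int_0^T\!\!\int\psi_F|c_t-\bar c_t|\diff\mu_t\diff t .
\]
Applying \eqref{eq:Lbound} to $\eta$ and $c-\bar c$, we conclude that
\[
\Big|\int\Phi^{c}\diff\hat\eta\Big|\le2C_F\int_0^T\!\!\int\psi_F|c_t-\bar c_t|\diff\mu_t\diff t .
\]
By \eqref{eq:loc}, the infimum of the right-hand side over test triples is zero.
\end{proof}

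\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Put $\ell\eqdef|LV|+a\nabla V\cdot\nabla V$, and let $\eta$ be a characteristic lift of $\mu$.

\step{Claim 1} The function $w$ is integrable with respect to $\diff\mu_t\diff t$, and
\begin{equation}\label{eq:balance}
\mu_t(\Omega)=\mu_0(\Omega)+\int_0^t\!\!\int_\Omega w_r\diff\mu_r\diff r<\infty,\qquad t\in[0,T].
\end{equation}

\step{Proof of Claim 1} Take $\theta\in\mcC_c^\infty(\R;[0,1])$ with $\theta(0)=1$, and set $\theta_n\eqdef\theta(V/n)\in\mcC_c^\infty(\Omega)$. Then $\theta_n\to1$ pointwise and $|L\theta_n|\le C\ell/n$. By \eqref{eq:weak} and \eqref{eq:lyap},
\[
\pair{\mu_t}{\theta_n}+\int_0^t\pair{\mu_r}{\theta_nw_r^-}\diff r=\pair{\mu_0}{\theta_n}+\int_0^t\pair{\mu_r}{\theta_nw_r^+}\diff r+O(1/n).
\]
Fatou's lemma shows that $\mu_t$ is finite and that $w^-$ is integrable. Dominated convergence then gives \eqref{eq:balance}.

\medskip
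By Claim~1, \eqref{eq:lyap} and \eqref{eq:bar}, we have
\begin{equation}\label{eq:pathint}
\int_{O_\gamma}k_\gamma(t)\,(|w_t|+\ell_t)(x_\gamma(t))\diff t<\infty
\end{equation}
for $\eta$-a.e.\ $\gamma$, and hence for $\hat\eta$-a.e.\ $\gamma$. By Proposition~\ref{prop:path}(2), $k_\gamma'\in L^1(O_\gamma)$. We may thus use the notation of Lemma~\ref{le:glue} with $f=k_\gamma$ and $O=O_\gamma$.

\step{Claim 2} For $\eta$-a.e.\ $\gamma$, we have $k_\gamma(\beta-)=0$ for all $\beta\in\mathsf R$.

\step{Proof of Claim 2} Every $\beta\in\mathsf R$ equals $\zeta_s$ for some rational $s\in O_\gamma$. By dilation invariance, it suffices to show that the event $A\eqdef\{\zeta_s\le T,\ k_\gamma(\zeta_s-)>0\}$ is $Q_{s,B}$-negligible for all $s$ and $B$.

Apply Proposition~\ref{prop:path}(1) with $F(x,k)=V(x)$. Stop the martingale when its quadratic variation reaches a level $\Lambda>0$. Doob's inequality gives
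\[
Q_{s,B}\Big(\max_{s\le t\le\tau_m}|M^V_t|>R,\ \ 2\int_{I_s}\ell_t(x_\gamma(t))\diff t<\Lambda\Big)\le\frac{\Lambda}{R^2}.
\]
Let $m$, $R$ and $\Lambda$ tend to infinity, in this order. We find that $M^V$, and therefore also $V(x_\gamma)$, is a.s.\ bounded on $I_s$ on the event where $\int_{I_s}\ell_t(x_\gamma(t))\diff t<\infty$.

On $A$, the mass $k_\gamma$ is bounded away from zero on $I_s=[s,\zeta_s)$. So the last integral is a.s.\ finite by \eqref{eq:pathint}. Hence, a.s.\ on $A$, the position stays in a compact subset of $\Omega$ while the mass stays bounded away from zero. This is incompatible with the vague convergence $\gamma_t\to0$ as $t\uparrow\zeta_s$. Thus $Q_{s,B}(A)=0$.

\step{Conclusion} By Claim~2, formula \eqref{eq:glue} holds with $f=k_\gamma$ for $\eta$-a.e.\ $\gamma$. Integrating it at $t=T$ and using \eqref{eq:balance}, we get
\[
\int_{\mcW}\sum_{\alpha\in\mathsf L}k_\gamma(\alpha+)\diff\eta=\mu_T(\Omega)-\mu_0(\Omega)-\int_0^T\!\!\int_\Omega w_t\diff\mu_t\diff t=0 .
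\]
The terms of the sum are non-negative, so they all vanish for $\eta$-a.e.\ $\gamma$. By \eqref{eq:glue}, $k_\gamma$ is then absolutely continuous on $[0,T]$, and $\gamma$ is continuous in $\mfC[\Omega]$.

Finally, for $V=\log(1+|x|^2)$ we have $\nabla V=2x/(1+|x|^2)$ and $|\nabla V|^2+|\nabla^2V|\le C/(1+|x|^2)$. Hence \eqref{eq:growth} implies \eqref{eq:lyap}.
\end{proof}

\begin{remark}[Earlier results as special cases]\label{re:recover}
Let $a=0$, $\Omega=\R^d$, and let $\mu\in\mcC([0,T];\Mfin(\R^d))$ be a solution satisfying \eqref{eq:quadratic}. The Cauchy--Schwarz inequality gives \eqref{eq:loc} and \eqref{eq:growth}. For $\eta$-a.e.\ $\gamma$, the radius $r_\gamma=k_\gamma^{1/2}$ is continuous. By \eqref{eq:bar} and \eqref{eq:quadratic}, both $r_\gamma'=\frac12w(x_\gamma)r_\gamma$ and $r_\gamma|x_\gamma'|=r_\gamma|v(x_\gamma)|$ belong to $L^2(O_\gamma)$. By Lemma~\ref{le:glue}, $r_\gamma$ is absolutely continuous on $[0,T]$. These properties characterize the $2$-absolutely continuous curves in the cone, whose metric derivative satisfies $|\gamma'|^2=\car_{O_\gamma}(|r_\gamma'|^2+r_\gamma^2|x_\gamma'|^2)$ \cite[Lemma~8.1]{LMS}. Therefore
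\[
\int\!\!\int_0^T|\gamma'|^2\diff t\diff\eta=\int_0^T\!\!\int\big[|v_t|^2+\tfrac14|w_t|^2\big]\diff\mu_t\diff t,
\]
and we recover all the assertions of \cite[Theorem~1.1]{AS}.

Suppose instead that $w=0$, that $\mu_0$ is a probability measure, and that \eqref{eq:loc} and \eqref{eq:growth} hold. Then $k_\gamma$ is constant. By \eqref{eq:marg}, the restriction of $\hat\eta$ to $\{k_\gamma(0)\ge1\}$ is a probability measure under which $x_\gamma(t)$ has law $\mu_t$. Taking $F(x,k)=\phi(x)\theta(k)$ in \eqref{eq:mart} and letting $\theta\uparrow1$, we see that the law of $x_\gamma$ solves the martingale problem for $L$. This is the principle of \cite{BRS}.
\end{remark}

The existence of a characteristic lift in fact characterizes the solutions.

\begin{proposition}[Converse of Theorem~\ref{thm:main}]\label{prop:converse}
If a Borel family $(\mu_t)_{t\in[0,T]}\subset\Mloc(\Omega)$ satisfies \eqref{eq:loc} and has a characteristic lift, then it is vaguely continuous and solves \eqref{eq:pde}.
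\end{proposition}

\begin{proof}
Choose $\theta\in\mcC_c^\infty((0,\infty))$ with $\int\theta(k)k^{-2}\diff k=1$. An integration by parts gives $\int k\theta'(k)\,k^{-2}\diff k=1$. Take $G=1$ and $F(x,k)=\phi(x)\theta(k)$ in \eqref{eq:mart}. By \eqref{eq:marg}, the resulting identity is \eqref{eq:weak}. It implies that $t\mapsto\pair{\mu_t}\phi$ is continuous for all $\phi\in\mcC_c^\infty(\Omega)$, and both assertions follow.
\end{proof}

It remains to show that an infinite measure is needed in \eqref{eq:mart}. The obstruction is that $\log k$ may accumulate infinitely much noise just after the birth of a particle. It is in the spirit of Tsirelson's equation, see \cite{Yor}.

\begin{example}\label{ex:heat}
Let $\Omega=\R$, $T=1$, $a=\frac12$ and $v=0$. Set $w_0\eqdef0$, $\mu_0\eqdef0$, and for $t>0$
\[
w_t(x)\eqdef x\,t^{-3/2},\qquad\mu_t\eqdef\frac{t^2}{\sqrt{2\pi t}}\exp\Big(-\frac{(x-2\sqrt t)^2}{2t}\Big)\diff x .
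\]
Then $\mu$ is narrowly continuous and
\[
\partial_t\mu-\tfrac12\partial_x^2\mu=\big[2/t+t^{-3/2}(x-2\sqrt t)\big]\mu=w\mu .
\]
Moreover $\int w_t^2\diff\mu_t=5$ for $t>0$, so \eqref{eq:quadratic} holds. We claim that no finite measure $P$ on $\mcW$ satisfies both \eqref{eq:bar} with $P$ in place of $\eta$ and \eqref{eq:mart} with $P$ in place of $\hat\eta$.

Suppose that $P$ does, and fix $s\in(0,1)$. The proof of Proposition~\ref{prop:path}(1) applies to $P$. On $\{\gamma_s\neq0\}$ and for $t\in I_s$, it shows that $k_\gamma'=w(x_\gamma)k_\gamma$ and that $x_\gamma(t)-x_\gamma(s)$ is a local martingale with quadratic variation $t-s$. Thus $x_\gamma$ and $\log k_\gamma$ are a.s.\ bounded on $I_s$, which forces $I_s=[s,1]$. By L\'evy's theorem, conditionally on $\{\gamma_s\ne0\}$, the process $x_\gamma(\cdot)-x_\gamma(s)$ is a Brownian motion independent of $\mcF_s$. With $q(r)\eqdef2(r^{-1/2}-1)$, an integration by parts gives
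\[
\log k_\gamma(1)=\log k_\gamma(s)+q(s)x_\gamma(s)+\int_s^1q(r)\diff x_\gamma(r).
\]
Given $\mcF_s$, the last term is a centred Gaussian variable with variance
\[
\sigma_s^2=\int_s^1q^2\diff r=4\log(1/s)-12+16\sqrt s-4s .
\]
It follows that
\[
\int_{\{\gamma_s\ne0\}}k_\gamma(1)\diff P=e^{\sigma_s^2/2}\int e^{q(s)x}\diff\mu_s=e^{\sigma_s^2/2}\,s^2e^{6-8\sqrt s+2s}=1=\int k_\gamma(1)\diff P .
\]
So $\gamma_1\ne0$ implies $\gamma_s\neq0$ for $P$-a.e.\ $\gamma$. Bounding the Gaussian density by its maximum, we obtain for every $R>0$
\[
P\big(e^{-R}\le k_\gamma(1)\le e^R\big)\le\frac{2R}{\sqrt{2\pi}\,\sigma_s}\,P(\mcW).
\]
The right-hand side tends to $0$ as $s\downarrow0$. Hence $k_\gamma(1)=0$ for $P$-a.e.\ $\gamma$, which contradicts $\mu_1(\R)=1$.
\end{example}

\section{The superposition principle in metric and Banach spaces}\label{s:metric}

Let $(X,\mathsf d)$ be a complete separable metric space. Let $f_i\colon X\to\R$, $i\ge1$, be functions such that $\mathsf d(x,y)=\sup_i|f_i(x)-f_i(y)|$, for instance the distances from the points of a dense sequence. A velocity field is described by its action on these functions, that is, by Borel maps $v^i\colon[0,T]\times X\to\R$. We put $|v|\eqdef\sup_i|v^i|$.

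\begin{theorem}[Superposition principle in metric spaces]\label{thm:metric}
Let $w\colon[0,T]\times X\to\R$ be Borel, and let $\mu\in\mcC([0,T];\Mfin(X))$ satisfy $\int_0^T\int_X[|v_t|+|w_t|]\diff\mu_t\diff t<\infty$. Suppose that
\begin{equation}\label{eq:metric}
\pair{\mu_t-\mu_0}{\phi(f_1,\dots,f_n)}=\int_0^t\!\!\int_X\Big[\sum_{i=1}^n\partial_i\phi(f_1,\dots,f_n)\,v^i_r+\phi(f_1,\dots,f_n)\,w_r\Big]\diff\mu_r\diff r
\end{equation}
for all $t$, all $n$, and all bounded $\phi\in\mcC^\infty(\R^n)$ with bounded gradient. Then there is $\eta\in\mcP(\mcC([0,T];\mfC[X]))$ such that:
\begin{enumerate}
\item for $\eta$-a.e.\ $\gamma$, the mass $k_\gamma$ is absolutely continuous on $[0,T]$, the position $x_\gamma$ is locally absolutely continuous in $O_\gamma$, and a.e.\ in $O_\gamma$
\[
(f_i\circ x_\gamma)'=v^i_t(x_\gamma)\ \text{ for all }i,\qquad|x_\gamma'|=|v_t|(x_\gamma),\qquad k_\gamma'=w_t(x_\gamma)\,k_\gamma;
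\]
\item $\int k_\gamma(t)\,\delta_{x_\gamma(t)}\diff\eta=\mu_t$ for every $t\in[0,T]$.
\end{enumerate}
\end{theorem}

If $X$ is a separable Banach space and $v$ is an $X$-valued Borel field, take for $(f_i)$ a norming sequence of linear functionals and set $v^i=f_i(v)$. Then $|v|=\|v\|$, and \eqref{eq:metric} is the equation $\partial_t\mu+\div(v\mu)=w\mu$ tested with cylinder functions. Item (1) gives $x_\gamma(t)-x_\gamma(s)=\int_s^tv_r(x_\gamma(r))\diff r$, as a Bochner integral, whenever $[s,t]\subset O_\gamma$.

\begin{proof}
We use finite-dimensional projections, as is done for $w=0$ in \cite{AT,ST}. Let $\HH\eqdef[-\frac\pi2,\frac\pi2]^{\N}$, which is compact and metrizable. The map $\iota\eqdef(\arctan f_i)_i\colon X\to\HH$ is continuous and injective, hence a Borel isomorphism onto a Borel set. We transfer $v^i$ and $w$ to $\HH$, setting them equal to zero outside $\iota(X)$. Put $\nu_t\eqdef\iota_\sharp\mu_t$ and $\diff\Theta\eqdef\diff\nu_t\diff t$. For a smooth function $\phi$ of finitely many coordinates of $z\in\HH$, \eqref{eq:metric} gives
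\[
\pair{\nu_t-\nu_0}\phi=\int_0^t\pair{\nu_r}{q^\phi_r}\diff r,\qquad q^\phi\eqdef\sum_i\partial_i\phi\,\cos^2(z_i)\,v^i+w\phi\in L^1(\Theta).
\]
For a Borel function $q$ on $[0,T]\times\HH$ and $\gamma\in\mcW(\HH)$, define
\[
H_{\phi,q}(\gamma)\eqdef\max_{t}\Big|\pair{\gamma_t-\gamma_0}\phi-\int_0^t\pair{\gamma_r}{q_r}\diff r\Big|
\]
whenever the integral converges absolutely. This function is admissible if $q$ is continuous.

\step{Claim 1} There is $\eta\in\mcP(\mcW(\HH))$ such that $\int\gamma_t\diff\eta=\nu_t$ for all $t$, and $H_{\phi,q^\phi}=0$ $\eta$-a.e.\ for every polynomial $\phi$.

\step{Proof of Claim 1} Let $\pi_n\colon\HH\to\HH$ replace all coordinates after the $n$-th by zero, and identify $\pi_n(\HH)$ with a cube in $\R^n$. Let $E_n$ be the conditional expectation with respect to $\Theta$ given $(t,\pi_nz)$. Then $\nu^n_t\eqdef(\pi_n)_\sharp\nu_t$ solves \eqref{eq:pde} in $\R^n$ with $a=0$, velocity $(E_n[\cos^2(z_i)v^i])_{i\le n}$ and reaction $E_nw$. These fields are integrable.

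Let $P^n$ be a lift of $\nu^n$ given by Theorem~\ref{thm:main}. By \eqref{eq:bar} at rational times and by continuity, its curves stay in the cube. So we may regard $P^n$ as an element of $\mcP(\mcW(\HH))$. If $\phi$ depends only on the first $n$ coordinates, the chain rule and Lemma~\ref{le:glue} give $H_{\phi,E_nq^\phi}=0$ $P^n$-a.e. For continuous $\bar q$, since $E_n$ is a contraction of $L^1(\Theta)$, we deduce
\begin{equation}\label{eq:Hbound}
\int H_{\phi,\bar q}\diff P^n\le\int_0^T\!\!\int|E_nq^\phi-\bar q|\diff\nu^n_t\diff t\le\|q^\phi-\bar q\circ\pi_n\|_{L^1(\Theta)}\xrightarrow{n\to\infty}\|q^\phi-\bar q\|_{L^1(\Theta)} .
\end{equation}
The choice $\phi=1$, $\bar q=0$ shows that $\int\max_tk_\gamma(t)\diff P^n$ is bounded. Moreover
\[
\omega_\phi(\gamma,\delta)\le2H_{\phi,\bar q}(\gamma)+\delta\|\bar q\|_\infty\max_tk_\gamma(t).
\]
Continuous functions are dense in $L^1(\Theta)$, so \eqref{eq:hyp} holds for all polynomials. Those with rational coefficients form a rich sequence. Let $\eta$ be given by Lemma~\ref{le:compact}.

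Since $\nu^n_t\to\nu_t$ narrowly, we have $\int\gamma_t\diff\eta=\nu_t$. Together with \eqref{eq:Hbound}, this yields
\[
\int H_{\phi,q^\phi}\diff\eta\le\int H_{\phi,\bar q}\diff\eta+\|q^\phi-\bar q\|_{L^1(\Theta)}\le2\|q^\phi-\bar q\|_{L^1(\Theta)} .
\]
The right-hand side can be made arbitrarily small.

\step{Claim 2} For $\eta$-a.e.\ curve $\gamma=k\delta_z$, we have $z=\iota\circ x$ on $O_\gamma$, where $(x,k)$ satisfies item (1).

\step{Proof of Claim 2} Use Claim~1 with $\phi=1$ and $\phi=z_i$. For $\eta$-a.e.\ $\gamma$, the mass $k$ is absolutely continuous on $[0,T]$, each $z_i$ is locally absolutely continuous in $O_\gamma$, and
\[
k'=w_t(z)\,k,\qquad z_i'=\cos^2(z_i)\,u_i\quad\text{a.e.\ in }O_\gamma,\qquad\text{where }u_i(t)\eqdef v^i_t(z(t)).
\]
Since $\int\gamma_t\diff\eta=\nu_t$, we may also assume that $\int_{O_\gamma}k\,|v_t|(z)\diff t<\infty$ and that $z(t)\in\iota(X)$ for a.e.\ $t\in O_\gamma$.

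Let $J\subset O_\gamma$ be a compact interval of positive length, and pick $t_0\in J$ with $z(t_0)\in\iota(X)$. Then $|z_i(t_0)|<\pi/2$ for all $i$, and $\sup_i|u_i|\in L^1(J)$. By uniqueness for the scalar equation $y'=\cos^2(y)\,u_i$,
\[
z_i(t)=\arctan\Big(\tan z_i(t_0)+\int_{t_0}^tu_i\diff r\Big),\qquad t\in J .
\]
Put $x(t)\eqdef\iota^{-1}(z(t))$ at the times at which this is defined. For such times $s\le t$ in $J$, we get
\[
f_i(x(t))-f_i(x(s))=\int_s^tu_i\diff r,\qquad\mathsf d(x(s),x(t))\le\int_s^t|v_r|(z(r))\diff r .
\]
As $X$ is complete, $x$ extends to an absolutely continuous curve on $J$. By continuity, $\iota\circ x=z$ on all of $J$. The last display gives $(f_i\circ x)'=v^i(x)$ and $|x'|\le|v|(x)$ a.e. The opposite inequality holds because each $f_i$ is $1$-Lipschitz.

\step{Conclusion} The map $\iota$ induces a continuous injection of the Polish space $\mcC([0,T];\mfC[X])$ into $\mcW(\HH)$. By Claim~2, $\eta$ is concentrated on its image. The inverse is Borel by the Lusin--Souslin theorem, and the push-forward of $\eta$ under the inverse is the required measure.
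\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Almi and G.~E.~Sodini, \emph{A Lagrangian superposition principle for the continuity equation with reaction}, arXiv:2609.11300 (2026).

\bibitem{Amb} L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{ACF} L.~Ambrosio, M.~Colombo and A.~Figalli, \emph{On the Lagrangian structure of transport equations: the Vlasov--Poisson system}, Duke Math. J. \textbf{166} (2017); arXiv:1412.3608.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ARV} L.~Ambrosio, F.~Renzi and F.~Vitillaro, \emph{The superposition principle for local 1-dimensional currents}, arXiv:2503.18157 (2025).

\bibitem{AT} L.~Ambrosio and D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE \textbf{7} (2014), 1179--1234.

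\bibitem{BL} A.~Baradat and H.~Lavenant, \emph{Regularized Unbalanced Optimal Transport as Entropy Minimization with Respect to Branching Brownian Motion}, Ast\'erisque \textbf{458}, Soc. Math. France.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BKRRS} V.~I.~Bogachev, T.~I.~Krasovitskii, M.~R\"ockner, F.~Russo and S.~V.~Shaposhnikov, \emph{The superposition principle for solutions to Fokker--Planck--Kolmogorov equations with potential terms}, SFB 1283 preprint 25002, Universit\"at Bielefeld.

\bibitem{BRS} V.~I.~Bogachev, M.~R\"ockner and S.~V.~Shaposhnikov, \emph{On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations}, J. Dynam. Differential Equations \textbf{33} (2021), 715--739.

\bibitem{BCF} K.~Bredies, M.~Carioni and S.~Fanzon, \emph{A superposition principle for the inhomogeneous continuity equation with Hellinger--Kantorovich-regular coefficients}, Comm. Partial Differential Equations \textbf{47} (2022), 2023--2069.

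\bibitem{Fig} A.~Figalli, \emph{Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients}, J. Funct. Anal. \textbf{254} (2008), 109--153.

\bibitem{KS} T.~I.~Krasovitskii and S.~V.~Shaposhnikov, \emph{The superposition principle for Fokker--Planck--Kolmogorov equations with unbounded coefficients}, Funct. Anal. Appl. \textbf{56} (2022), no.~4.

\bibitem{Kuz} S.~E.~Kuznetsov, \emph{Construction of Markov processes with random times of birth and death}, Theory Probab. Appl. \textbf{18} (1974), 571--575.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LMS} M.~Liero, A.~Mielke and G.~Savar\'e, \emph{Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures}, Invent. Math. \textbf{211} (2018), 969--1117.

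\bibitem{Mah} D.~Maharam, \emph{Incompressible transformations}, Fund. Math. \textbf{56} (1964), 35--50.

\bibitem{Man} S.~Maniglia, \emph{Probabilistic representation and uniqueness results for measure-valued solutions of transport equations}, J. Math. Pures Appl. \textbf{87} (2007), 601--626.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{ST} E.~Stepanov and D.~Trevisan, \emph{Three superposition principles: currents, continuity equations and curves of measures}, J. Funct. Anal. \textbf{272} (2017), 1044--1103.

\bibitem{Tre} D.~Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016), paper no.~22.

\bibitem{Yor} M.~Yor, \emph{Tsirel'son's equation in discrete time}, Probab. Theory Related Fields \textbf{91} (1992), 135--152.

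\end{thebibliography}

\end{document}
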